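\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\h}{\mathsf h}
\newcommand{\rr}{\mathsf r}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
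\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Def}[theorem]{Definition}

\begin{document}

\title[Quantum reciprocal transformations]{Quantum reciprocal transformations and modular invariant quantum flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morrison and Strachan showed that the inversion symmetry of the WDVV equations acts on dispersionless flows by a reciprocal transformation, so that the flows of a modular Frobenius manifold are invariant. We extend this to all orders in both the dispersion parameter and Planck's constant. For any cohomological field theory with a null unit, semi-simple or not, the inversion acts on the quantum double ramification hierarchy by a quantum Miura transformation together with a quantum reciprocal transformation. The latter is universal, preserves locality, and is found in closed form. For a modular Frobenius manifold of dimension $N$ the quantum flows are invariant, and the spectrum at level $n$ transforms as a Jacobi-like form of index $n-N/24$.
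\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The change of variables
\begin{equation}\label{classical}
\hat t^1=\frac{t_\alpha t^\alpha}{2t^N}\,,\qquad \hat t^\alpha=\frac{t^\alpha}{t^N}\quad(\alpha\neq 1,N)\,,\qquad \hat t^N=-\frac1{t^N}\,,\qquad d\hat x=t^N\,dx
\end{equation}
turns one integrable system of hydrodynamic type into another. It carries the flows attached to a solution $F$ of the WDVV equations to those attached to $\hat F$, the image of $F$ under Dubrovin's inversion symmetry $I$ \cite{D}. This is the main theorem of Morrison and Strachan \cite{MS}, found independently by Xu and Zhang (see \cite{LXZ}). It implies that the flows of a modular Frobenius manifold, for which $\hat F=F$, are invariant.

Our aim is to prove the same statements after the flows have been given their dispersive corrections and then quantized, so that the $t^\alpha(x)$ are free bosons on a circle. In a sense made precise in Section \ref{recip}, formula \eqref{classical} acquires a single correction:
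\[
\hat t^1=\frac1{t^N}\left(\frac12 t_\alpha t^\alpha+\frac{i\hbar N}{24}\,\p_x^2\log t^N\right).
\]

The systems in question are the quantum double ramification hierarchies of Buryak and Rossi \cite{Bu,BR}. Every cohomological field theory $\Omega$ defines such a family of commuting operators $H$, depending on a dispersion parameter $\ve$ and on $\hbar$. At $\ve=\hbar=0$ one recovers the flows studied in \cite{MS}. The inversion is one element $A$ of a group $SL(2,\CC)$ which acts on the theories $\Omega$, and the problem is to fill in the lower arrow of the diagram
\[
\begin{array}{ccc}
\Omega&\overset{A}{\longrightarrow}&A\Omega\\
\downarrow&&\downarrow\\
H&\dashrightarrow&\hat H
\end{array}
\]
The answer is as follows.
\begin{itemize}
\item[$\bullet$] The lower arrow is composed of a quantum Miura transformation and a quantum reciprocal transformation (Theorem \ref{main}). Neither semi-simplicity nor homogeneity is needed.
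\item[$\bullet$] The quantum reciprocal transformation does not depend on $\Omega$. It has a closed form and preserves locality (Propositions \ref{closed} and \ref{local}).
\item[$\bullet$] For modular Frobenius manifolds the quantum flows are invariant. The anomaly in their spectrum is one explicit exponential factor (Theorem \ref{spectrum} and Corollary \ref{jacobi}).
\end{itemize}

Whether modularity extends to the dispersive hierarchy was asked at the end of \cite{MS}. Liu, Xu and Zhang \cite{LXZ} found the action of $I$ on dispersionless tau functions and made conjectures about higher genera. Dunin-Barkowski, Shadrin and Spitz \cite{DSS} identified $I$ with an element of the Givental group, which determines its effect on classical dispersive hierarchies implicitly. The resulting action of $SL(2,\CC)$ on field theories was studied by Basalaev \cite{Bas} and, for simple elliptic singularities, by Milanov, Ruan and Shen \cite{MRS}. Buryak and Troshkin \cite{BT} showed that one family of classical double ramification hierarchies of rank two is a reciprocal transform of two KdV hierarchies. Recent work \cite{BFKPS} extends $I$, in genus zero, to generalized Frobenius manifolds. We know of no earlier result on the action of $I$ on a quantum hierarchy.

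Several ideas are borrowed. The geometric input consists of known identities for double ramification cycles, above all a gluing formula due to Zvonkine (see \cite{Sp2}). Our transformed modes are modelled on the operators of Del Giudice, Di Vecchia and Fubini \cite{DDF} in string theory, whose longitudinal counterparts also need a logarithmic correction \cite{Br}. Their generator is a bilocal operator of the kind used for long-range spin chains \cite{BBL} and $T\bar T$-like deformations \cite{CD}.

Section \ref{pre} collects the background. Section \ref{recip} constructs the quantum reciprocal transformation, using only free fields. Section \ref{mainresult} applies it to the hierarchies and ends with the Chazy example.

\section{Preliminaries}\label{pre}

\subsection{Cohomological Field Theories}
Let $V$ be a complex vector space of dimension $N$ with a non-degenerate symmetric form $\eta$ and a vector $e\neq0$. As is required for the inversion symmetry, we assume throughout that $\eta(e,e)=0$. Choose a basis $e_1=e,e_2,\ldots,e_N$ with $\eta_{\alpha\beta}=\delta_{\alpha+\beta,N+1}$, and write $t=(t^1,{\bf z},\tau)$. Thus $\tau=\eta(e,t)$ and $\eta(t,t)=2t^1\tau+({\bf z},{\bf z})$.

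\begin{Def}
A \emph{cohomological field theory} (CohFT) is a system of $S_n$-equivariant linear maps $\Omega_{g,n}:V^{\otimes n}\to H^{\rm even}(\oM_{g,n},\CC)$, for $2g-2+n>0$, such that:
\begin{itemize}
\item[1.] the pull-back along a gluing map is obtained by inserting $\eta^{-1}$ at the branches of the node;
\item[2.] $\Omega_{g,n+1}(\ldots,e)=\pi^*\Omega_{g,n}(\ldots)$, where $\pi$ forgets the last point, and $\Omega_{0,3}(v_1,v_2,e)=\eta(v_1,v_2)$.
\end{itemize}
A \emph{CohFT over} a domain $M\subset V$ is a holomorphic family $\Omega^t$, $t\in M$, of CohFTs with
\begin{equation}\label{flat}
\p_{v_0}\Omega^t_{g,n}(v_1,\ldots,v_n)=\pi_*\Omega^t_{g,n+1}(v_1,\ldots,v_n,v_0)\,.
\end{equation}
\end{Def}

The tensor $\Omega^t_{0,3}$ is then the third derivative of a solution $F$ of the WDVV equations, and defines the product $\circ$. If $F$ has Euler field $E$ and charge $d$, the family is \emph{homogeneous} when
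\begin{equation}\label{homog}
(\deg+\cL_E)\,\Omega_{g,n}=\big((g-1)d+n\big)\,\Omega_{g,n}\,,
\end{equation}
where $\deg$ is half the cohomological degree. By the theorem of Givental and Teleman \cite{T}, a Frobenius manifold determines a unique homogeneous CohFT over its semi-simple locus.

\subsection{The Inversion Symmetry}
Let $\rr v=\eta(e,v)e$, so that $\rr^2=0$. For $s\in\CC$ define $R_s\Omega$ as the sum over stable graphs, with weights $1/|{\rm Aut}|$, in which vertices carry $\Omega$, a leg with insertion $v$ carries $v+s\psi\,\rr v$, and edges carry $-s\,e\otimes e$. This is the Givental action of the matrix $1-sz\rr$. Hence $R_s\Omega$ is a CohFT with unit $e$, and $R_sR_{s'}=R_{s+s'}$ \cite[\S2]{PPZ}. In particular the classes of $R_s\Omega$, written here simply as $\Omega$, satisfy
\begin{multline}\label{hae}
\frac{d}{ds}\Omega_{g,n}(v_1,\ldots,v_n)=\sum_\mu\psi_\mu\,\Omega_{g,n}(\ldots,\rr v_\mu,\ldots)-\frac12\gl_*\Omega_{g-1,n+2}(v_1,\ldots,v_n,e,e)\\
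-\frac12\sum\gl_*\big(\Omega_{g_1,|I|+1}(v_I,e)\otimes\Omega_{g_2,|J|+1}(v_J,e)\big)\,.
\end{multline}
This has the same shape as the holomorphic anomaly equation of \cite{OP}.

For $A=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\right)\in SL(2,\CC)$ put $j=\mathsf c\tau+\mathsf d$ and, where $j\neq0$,
\[
\sigma=\frac{\mathsf c}{j}\,,\qquad At=\left(t^1+\frac\sigma2({\bf z},{\bf z})\,,\ \frac{\bf z}{j}\,,\ \frac{\mathsf a\tau+\mathsf b}{j}\right).
\]
Let $J$ be the Jacobian matrix of this map at $t$. Direct substitution gives
\begin{equation}\label{conformal}
Je=e\,,\qquad\eta(Jv,Jv')=\frac{\eta(v,v')}{j^2}\,,\qquad A(t+u)=At+J\,\frac{u+\frac\sigma2\eta(u,u)\,e}{1+\sigma\eta(e,u)}\,.
\end{equation}

\begin{Def}
The transform of a CohFT over $M$ is defined by
\begin{equation}\label{AOmega}
(A\Omega)^{At}_{g,n}(Jv_1,\ldots,Jv_n)=j^{2g-2}\,(R_\sigma\Omega^t)_{g,n}(v_1,\ldots,v_n)\,.
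\end{equation}
The theory is \emph{modular} for a subgroup $\Gamma$ if $\Gamma$ preserves $M$ and $A\Omega=\Omega$ for all $A\in\Gamma$.
\end{Def}

For $A=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ the map $t\mapsto At$ is that of \eqref{classical}, and the case $(g,n)=(0,3)$ of \eqref{AOmega} is the rule relating the structure constants of $F$ and $\hat F$ \cite{D}. The next two statements are essentially known \cite{DSS,Bas,MRS}. We prove them in the form needed here.

\begin{lemma}
$A\Omega$ is a CohFT over the image of $M\cap\{j\neq0\}$.
\end{lemma}

\begin{proof}
For fixed $t$ the axioms follow from \eqref{conformal} and those of $\tilde\Omega=R_\sigma\Omega^t$. To check \eqref{flat}, push the graph sum for $\tilde\Omega_{g,n+1}(v_1,\ldots,v_n,v_0)$ forward along $\pi$.

Suppose first that the last leg lies on a vertex which remains stable. Its term $v_0$ produces $\p_{v_0}\Omega^t$ at that vertex. Through $\psi_\mu-\pi^*\psi_\mu$ it also produces terms in which the $\mu$th leg carries $\sigma\eta(e,v_\mu)v_0$. Its term $\sigma\psi\,\rr v_0$ produces, after summing the dilaton equation over vertices, the factor $\sigma\eta(e,v_0)(2g-2+n)$. Otherwise the last leg lies on a trivalent rational vertex subdividing a leg or an edge. That leg then carries $-\sigma\eta(v_\mu,v_0)e$, or that edge carries $\sigma^2\eta(e,v_0)\,e\otimes e$.

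Since $\p_{v_0}\sigma=-\sigma^2\eta(e,v_0)$ and $\p_{v_0}\log j=\sigma\eta(e,v_0)$, the total is
\[
j^{2-2g}\,\p_{v_0}\big(j^{2g-2}\tilde\Omega_{g,n}(v_1,\ldots,v_n)\big)+\sum_\mu\tilde\Omega_{g,n}(\ldots,Cv_\mu,\ldots)\,,
\]
where $Cv=\sigma\big(\eta(e,v_0)v+\eta(e,v)v_0-\eta(v,v_0)e\big)$. By \eqref{conformal} we have $\p_{v_0}J=-JC$. So the total equals $j^{2-2g}(\p_{Jv_0}A\Omega)_{g,n}(Jv_1,\ldots,Jv_n)$, as required.
\end{proof}

\begin{prop}\label{lift}
Let $\Omega$ be a homogeneous, generically semi-simple CohFT over $M$, with $d=1$ and $E=\sum d_\alpha t^\alpha\p_\alpha$. Suppose that $\Gamma$ preserves $M$ and that $(A\Omega)_{0,3}=\Omega_{0,3}$ for $A\in\Gamma$. Then $\Omega$ is modular for $\Gamma$.
\end{prop}

\begin{proof}
We have $d_1=1$ and $d_\alpha+d_{N+1-\alpha}=1$. Hence $E(\tau)=0$ and $A$ preserves $E$. Under $\deg+\cL_E$ the leg term $\psi\,\rr$ has eigenvalue $0$, and an edge has eigenvalue $1-2=-1$. The vertices of a graph with $k$ edges contribute $g-1+n+k$. So $A\Omega$ satisfies \eqref{homog}. By Teleman's uniqueness theorem it agrees with $\Omega$ at semi-simple points, and hence everywhere.
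\end{proof}

The hypothesis on $\Omega_{0,3}$ says that $F$ obeys the modular transformation law of \cite{MS}, up to quadratic terms.

\subsection{From Cohomological Field Theories to Quantum Hierarchies}
Put $\h=i\hbar$ and
\[
u(x)=\sum_{k\in\ZZ}p_ke^{ikx}\,,\qquad p_k=p_k^\alpha e_\alpha\,,\qquad \oint=\int_0^{2\pi}\frac{dx}{2\pi}\,.
\]
The \emph{weight} of a monomial in the $p^\alpha_k$ is the sum of its lower indices. Let $\cA_k$ be the space of formal series of weight $k$ in $\ve$, $\h$ and these modes. Juxtaposition denotes the commutative product, and commutators refer to
\[
f\star g=f\exp\Big(\h\sum_{k>0}k\,\eta^{\alpha\beta}\overleftarrow{\p}_{p^\alpha_k}\overrightarrow{\p}_{p^\beta_{-k}}\Big)g\,,\qquad [p^\alpha_k,p^\beta_l]=\h k\,\eta^{\alpha\beta}\delta_{k+l,0}\,.
\]
The operator $D=\ve\p_\ve+2\h\p_\h+\sum p^\alpha_k\p/\p p^\alpha_k$ is a derivation of $\star$. Its eigenvalue is called the \emph{degree}. We use the fields
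\[
\rho=\eta(e,u)=\sum\rho_ke^{ikx}\,,\qquad Q=\tfrac12\eta(u,u)\,,\qquad Q-\frac{N\h}{24}=\sum L_ke^{ikx}\,.
\]
Since $L_0$ acts on $\cA_k$ by $[L_0,f]=-\h kf$, it is central in $\cA_0$, the algebra of translation invariant observables.

The Fock space consists of polynomials in the $p^\alpha_{-k}$, $k>0$, over $\CC[[\ve,\h]]$. The modes $p^\alpha_k$ with $k>0$ act as $\h k\eta^{\alpha\beta}\p/\p p^\beta_{-k}$. The part $\cF_n$ of weight $-n$, called level $n$, has finite rank. For $f\in\cA_0$ let $f|_n$ be the matrix of $f|_{p_0=0}$ on $\cF_n$. Thus $L_0|_n=\h(n-N/24)$.

Let $\DR_g(a)$ be the double ramification cycle and $\Lambda_g=\sum_l(-\ve^2/\h)^l\lambda_l$. Given a CohFT and $v_1,\ldots,v_m\in V[\psi]$, where $\psi$ stands for the cotangent class at the relevant point, put
\[
\langle v_1,\ldots,v_m\rangle_{b_1,\ldots,b_m}=\sum_{g,n}\frac{\h^g}{n!}\sum_{a}\int_{\oM_{g,m+n}}\!\DR_g(b,a)\,\Lambda_g\,\Omega_{g,m+n}(v_1,\ldots,v_m,p_{a_1},\ldots,p_{a_n})\,.
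\]
The sum is over stable pairs $(g,m+n)$ and over $a\in\ZZ^n$ with $\sum a_\mu+\sum b_\mu=0$. The \emph{quantum Hamiltonians}
\[
H(v)=\langle v\rangle_0\in\cA_0
\]
commute with each other \cite{BR}. For $v\in V$ we also set $H(\psi^{-1}v)=\eta(v,p_0)$, $H(\psi^{-2}v)=\eta(v,e)$, and $H(\psi^lv)=0$ for $l<-2$.

For a CohFT over $M$ we write $H^t$ for the Hamiltonians of $\Omega^t$, the field $u$ being measured from the base point $t$. At $\ve=\h=0$ they span the Taylor expansions at $t$ of the Hamiltonians of the principal hierarchy of $F$.

\subsection{Double Ramification Cycles}
For marked points $\mu,\nu$ and weights $a$ with sum zero put
\[
B_g(a;\mu|\nu)=\sum\frac{k_1\cdots k_m}{m!}\,\gl_*\big(\DR_{g_1}(a_I,k_1,\ldots,k_m)\otimes\DR_{g_2}(a_J,-k_1,\ldots,-k_m)\big)\,.
\]
The sum is over $m\geq1$, positive integers $k_1,\ldots,k_m$, genera with $g_1+g_2+m-1=g$, and partitions of the marked points with $\mu\in I$, $\nu\in J$. Both factors must be stable and have total weight zero. We quote the following results.
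\begin{itemize}
\item[(i)] $\DR_g(a)$ is polynomial in $a$ (Pixton and Zagier; see \cite{Sp1}). A point of weight zero is added by pull-back. Also $\DR_0=1$ and $\DR_1(0)=-\lambda_1$.
\item[(ii)] The polynomial $\pi_*\DR_g(a_1,\ldots,a_n,b)$ is divisible by $b^2$ \cite[Theorem 7.1(a)]{BMP}.
\item[(iii)] If $a_\mu=0$ and $a_\nu\neq0$ then $a_\nu\psi_\nu\DR_g(a)=B_g(a;\mu|\nu)-B_g(a;\nu|\mu)$ \cite[Theorem 5]{BSSZ}.
\item[(iv)] Along a separating gluing map, $\DR_g(a)$ pulls back to $\DR_{g_1}(a_I,b)\otimes\DR_{g_2}(a_J,-b)$, with $b$ fixed by the weights \cite{BR2}. Along the map which glues two further points $\mu,\nu$ of one curve, Zvonkine's formula \cite[Theorem B]{Sp2} reads
\[
\gl^*\DR_{g+1}(a)=\sum_{b\geq0}B_g(a,b,-b;\mu|\nu)+\sum_{b>0}B_g(a,-b,b;\nu|\mu)\,.
\]
\end{itemize}

Put $P_k=\langle e\rangle_{-k}\in\cA_k$. From (i) and the unit axiom we obtain $P_0=H(e)=L_0$, together with the string and dilaton equations
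\begin{equation}\label{string}
\frac{\p H(v)}{\p p^1_0}=H(\psi^{-1}v)\,,\qquad\langle\psi e,v\rangle_{0,b}=(D-1)\langle v\rangle_b\,.
\end{equation}

Both $\Omega$ and $\Lambda$ factorize on the boundary, and $k_1\cdots k_m/m!$ is the coefficient of an $m$-fold contraction in $\star$. So replacing $\DR_g$ by $B_g(\mu|\nu)$ in a generating series produces terms $\h^{-1}(f\star g-fg)$, where $f$ and $g$ are the series for the distinguished points lying in $I$ and $J$ respectively. As in \cite{BR}, this turns (iii) into
\begin{equation}\label{psi}
a\,\langle\psi e,v\rangle_{a,0}=\frac1\h[H(v),P_{-a}]\,,\qquad a\neq0\,.
\end{equation}

\section{Quantum Reciprocal Transformations}\label{recip}

We first say what locality means. A \emph{density} is a formal series in $\ve$, $\h$ and the $u^\alpha_r=\p^ru^\alpha$, where $\p=\p_x$, with finitely many terms in each degree. Densities correspond to polynomials in the weights. So a density whose non-zero Fourier modes vanish is constant, and one whose zero mode vanishes is a total derivative.

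Give $u_r$, $\ve$, $\h$ the \emph{dimensions} $r$, $-1$, $-2$, and let $\cB^{[m]}$ be the densities of dimension $m$. On $\cB^{[m]}$ the operator $\Delta=\sum(r+1)u^\alpha_r\,\p/\p u^\alpha_r$ equals $D+m$.

It is convenient to have a potential for $\rho$. Put
\[
\phi=\sum_{k\neq0}\frac{\rho_k}{ik}e^{ikx}\,,\qquad\theta=\theta_0+\phi\,,\qquad\p\theta=\rho-\rho_0\,.
\]
Here $\theta_0$ is an auxiliary variable with $[i\theta_0,p^1_0]=\h$, ordered symmetrically with $p^1_0$ and commuting with all other modes. The non-zero contractions are
\[
u^\alpha(x),\,u^\beta(y):\ \ -\frac{\h\,\eta^{\alpha\beta}}{4\sin^2\frac{x-y}2}\,,\qquad\qquad\theta(x),\,u^1(y):\ \ \frac\h2\cot\frac{x-y}2\,.
\]
These are valid for ${\rm Im}(x-y)>0$ when the field at $x$ stands on the left, and for ${\rm Im}(x-y)<0$ when it stands on the right.

Let $f(x)\bullet g(y)$ be the Wick product formed with only the singular parts $-\h\eta^{\alpha\beta}/(x-y)^2$ and $\h/(x-y)$. Let $\cN f$ be the sum of all self-contractions of $f$, including the empty one, formed with the regular parts at $x=y$. This is the usual passage from the plane to the cylinder \cite{Z}. The operator $\cN$ is invertible and commutes with $\p$, $D$ and $\p/\p u^\alpha_r$. For example, $\cN Q=Q-N\h/24$.

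By Wick's theorem the two orders of a product are boundary values of one meromorphic function, so a commutator is a residue. Expanding the regular parts about $x=y$ reassembles $\cN$, and we obtain
\begin{equation}\label{wick}
\Big[\oint\cN f\,,\ \cN g(y)\Big]=-i\,\cN\Res_{x=y}f(x)\bullet g(y)\,.
\end{equation}
Here $f$ and $g$ may also involve $\theta$ and factors $e^{ikx}$. For a density $f$, checking on the generators $u_r$ gives
\begin{equation}\label{vir}
\frac1\h\Res_{x=y}Q(x)\bullet f(y)=-\p f\,,\qquad\frac1\h\Res_{x=y}\,(x-y)Q(x)\bullet f(y)=-\Delta f\,.
\end{equation}
Double contractions have poles of order at least four with constant numerator in $x$, and do not contribute.

\begin{Def}
The \emph{local charges} of dimension $m$ are the elements of $\cL^{[m]}=\oint\cN\cB^{[m]}\subset\cA_0$. A \emph{quantum Miura transformation} is an automorphism $\exp(\h^{-1}\ad Z)$, where $Z\in\cL^{[-1]}$ has only terms of degree at least $3$.
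\end{Def}

By \eqref{wick}, $\h^{-1}[\cL^{[m]},\cL^{[m']}]\subset\cL^{[m+m'+1]}$. So these $Z$ form a pro-nilpotent Lie algebra, and quantum Miura transformations form a group. They fix $p_0$ and $L_0$, send $u$ to a density, and reduce to the identity at $\ve=\h=0$.

\begin{Def}
Put
\[
X=\sum_{k\neq0}\frac1k\,\rho_kL_{-k}\,,\qquad\cD f=\frac1\h[X,f]+L_0\star\frac{\p f}{\p p^1_0}-\rho_0\,Df\qquad(f\in\cA_0)\,.
\]
The \emph{quantum reciprocal transformation} with parameter $s\in\CC$ is $\Phi_s=\exp(s\cD)$.
\end{Def}

Since $L_0$ and $\rho_0$ are central, $\cD$ is a derivation of $\cA_0$. It raises the degree by one, so $\Phi_s$ is a well-defined one-parameter group of automorphisms. Write $\ell=1+s\rho_0$. From $\cD L_0=-\rho_0L_0$ and $\cD p_0=L_0e-\rho_0p_0$ one finds
\begin{equation}\label{zeromodes}
\Phi_s\ve=\frac\ve\ell\,,\qquad\Phi_s\h=\frac\h{\ell^2}\,,\qquad\Phi_sp_0=\frac{p_0+sL_0\,e}{\ell}\,.
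\end{equation}
In particular $\Phi_s\rho_0=\rho_0/\ell$, and therefore
\begin{equation}\label{twist}
\ell^{\,k}\,\Phi_s=\exp\big(s(\cD+k\rho_0)\big)\,.
\end{equation}

The generator can be expressed through
\[
\Xi=i\oint\cN(\theta Q)=X+i\theta_0L_0\,.
\]
Indeed, for $f\in\cA_0$ and any density $g$ we have
\begin{equation}\label{Xi}
\cD f=\frac1\h[\Xi,f]-\rho_0Df\,,\qquad\frac1\h[\Xi,\cN g]=\cN\sK g\,,\qquad\sK g=\frac1\h\Res_{x=y}(\theta Q)(x)\bullet g(y)\,.
\end{equation}

\begin{prop}\label{closed}
For $k\in\ZZ$ put
\begin{equation}\label{ddf}
\hat p_k=\frac1\ell\oint\left(u+s\Big(Q-\frac{N\h}{24}+\frac{N\h}{24}\,\p^2\log(1+s\rho)\Big)e\right)e^{-ik(x+s\phi/\ell)}\,.
\end{equation}
Then $[\hat p^\alpha_k,\hat p^\beta_l]=\h\ell^{-2}k\,\eta^{\alpha\beta}\delta_{k+l,0}$ for $k,l\neq0$. The automorphism $\Phi_s$ is the substitution
\[
\ve\mapsto\ve/\ell\,,\qquad\h\mapsto\h/\ell^2\,,\qquad p_k\mapsto\hat p_k\,,
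\]
where in each monomial the factors are multiplied using $\star$, with zero modes first, then negative modes, then positive modes.
\end{prop}

\begin{proof}
For $k=0$ this is \eqref{zeromodes}. The coefficient of $p^1_0$ in $X$ is $\sum\rho_k\rho_{-k}/k=0$. Hence $\cD'=\h^{-1}\ad X-\rho_0D$ is a derivation on the series, of any weight, which are independent of $p^1_0$. On those of weight zero it agrees with $\cD$. Each monomial of $\cD'f$ arises from finitely many monomials of $f$, so $\cD'$ commutes with infinite sums. It is therefore enough to prove that $e^{s\cD'}p_k=\hat p_k$ for $k\neq0$.

\emph{The case $\rho_0=0$.} Put $w=1+s\rho$, $W=e^{-ik(x+s\theta)}$ and
\[
g_s=\Big(u+sQe+\frac{N\h}{24}\,s\,(\log w)''\,e\Big)W\,.
\]
We claim that $\p_sg_s\equiv\sK g_s$ modulo total derivatives.

The single contractions in $\sK$ form the derivation $\sK_0$ which commutes with $\p$ and has $\sK_0u=Qe-\p(\theta u)$ and $\sK_0\theta=-\theta\rho$. Let $\cE=\p_s-\sK_0-\theta\p$. Then
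\[
\cE W=0\,,\qquad\cE u=\rho u-Qe\,,\qquad\cE Q=\rho Q\,,\qquad\cE\log w=\rho\,,\qquad[\cE,\p]=\rho\,\p\,.
\]
Thus $(\p_s-\sK_0)(fW)\equiv W(\cE-\rho)f$ for any $f$, and
\[
(\cE-\rho)(u+sQe)=0\,,\qquad(\cE-\rho)\big(s(\log w)''\big)=\big(w(\log w)'\big)'+w''=2w''\,.
\]
Hence $(\p_s-\sK_0)g_s\equiv\frac{N}{12}\h\,w''We$.

It remains to compare this with the multiple contractions. Write $Q=u^1\rho+Q^\perp$. Then $\theta Q=u^1\p(\theta^2/2)+\theta Q^\perp$, and multiple contractions arise only from the part $(wu^1+sQ^\perp)W$ of the first component of $g_s$. There are exactly two, both double. Contracting $Q^\perp$ with itself contributes to $\sK g_s$ the term
\[
\h\,\frac{N-2}2\,sW\Res_{x=y}\frac{\theta(x)}{(x-y)^4}=\frac{N-2}{12}\,\h\,w''W\,.
\]
Since $wW=\frac ik\p W$, contracting $u^1(x)$ with $wW$, and $\p(\theta^2/2)$ with $u^1(y)$, contributes
\[
-\h s\Res_{x=y}\ \p_x\Big(\frac{\theta(x)}{x-y}\Big)\,\p_y\Big(\frac{W(y)}{x-y}\Big)=-\h\Big(\frac12w'W'+\frac13w''W\Big)\equiv\frac\h6\,w''W\,.
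\]
The sum is $\frac N{12}\h\,w''W$, which proves the claim.

By \eqref{Xi} we conclude that $\exp(s\h^{-1}\ad\Xi)\,p_k=\oint\cN g_s$. The self-contraction of $sQ^\perp W$ is $-(N-2)\h sW/24$, and that of $u^1wW$ is $-\h sW/12$. So $\oint\cN g_s=e^{-iks\theta_0}\hat p_k$. Finally, $i\theta_0L_0$ commutes with $X$, and $\h^{-1}\ad(i\theta_0L_0)$ multiplies a series of weight $k$ which is independent of $p^1_0$ by $-ik\theta_0$. Cancelling the factor $e^{-iks\theta_0}$ gives the result.

\emph{General $\rho_0$.} Write $X=X_0+\rho_0X_1$, where $X_1=\sum_{k\neq0}\rho_kp^1_{-k}/k$. Then
\[
\cD'=\mathsf x-\rho_0D'\,,\qquad\mathsf x=\h^{-1}\ad X_0\,,\qquad D'=D-\h^{-1}\ad X_1\,.
\]
For $k\neq0$ the mode $p^\alpha_k$ has $D'$-eigenvalue $m_\alpha$, where $m_1=0$, $m_N=2$ and $m_\alpha=1$ otherwise. It follows that $[D',\mathsf x]=2\mathsf x$. Moreover
\[
(\p_s+\rho_0D')\,\ell=\rho_0\ell\,,\qquad(\p_s+\rho_0D')\,\frac s\ell=1-2\rho_0\frac s\ell\,.
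\]
Hence $\ell^{-m_\alpha}\exp\big(\frac s\ell\mathsf x\big)p^\alpha_k$ solves $\p_sf=\cD'f$, and so equals $e^{s\cD'}p^\alpha_k$.

The exponential is given by the previous case, with $s$ and $\rho$ replaced by $s/\ell$ and $\rho-\rho_0$. Since $1+\frac s\ell(\rho-\rho_0)=w/\ell$, this is \eqref{ddf} for $\alpha\neq N$. For $\alpha=N$ one uses in addition that $\ell\rho=(\rho-\rho_0)+\rho_0w$ and $\oint w\,e^{-ik(x+s\phi/\ell)}=0$.
\end{proof}

\textbf{Remark}. At $\h=0$, formula \eqref{ddf} says that $\hat u(\hat x)=\sum\hat p_ke^{ik\hat x}$ is given by
\begin{equation}\label{classrec}
\hat u=\frac{u+sQe}{1+s\rho}\,,\qquad\ell\,d\hat x=(1+s\rho)\,dx\,.
\end{equation}
This is the classical reciprocal transformation. The factor $\ell$ restores the circle to length $2\pi$, and accounts for the rescaling of $\ve$ and $\h$. The logarithmic term cannot be dropped: without it, the commutator $[\hat p^1_k,\hat p^1_{-k}]$ would contain the Virasoro anomaly $Nk^3s^2\h^2/12$.

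Although $X$ is not local, conjugation by it preserves locality once it is combined with the zero mode terms.

\begin{prop}\label{local}
The operator $\ell^{1-m}\Phi_s$ maps $\cL^{[m]}$ to itself.
\end{prop}

\begin{proof}
Let $f\in\cB^{[m]}$. In the terms of $\sK f$ where $\theta(x)$ is not contracted, expand
\[
\theta(x)=\theta(y)-\rho_0(x-y)+\sum_{r\geq1}\frac{(x-y)^r}{r!}\,\p^{r-1}\rho(y)\,.
\]
By \eqref{vir} this gives $\sK f=-\theta\,\p f+\rho_0\Delta f+f_1$, where $f_1$ involves neither $\theta$ nor $\rho_0$. Counting dimensions shows that $f_1\in\cB^{[m]}$. Now $-\theta\,\p f\equiv(\rho-\rho_0)f$ and $\Delta f=(D+m)f$. So by \eqref{Xi},
\[
\big(\cD+(1-m)\rho_0\big)\oint\cN f=\oint\cN(f_1+\rho f)\in\cL^{[m]}\,.
\]
The result follows from \eqref{twist}.
\end{proof}

\section{Inversion Symmetry and Quantum Hierarchies}\label{mainresult}

Each CohFT has its own version of the generator $X$, namely
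\[
X_\Omega=\sum_{k\neq0}\frac1k\,\rho_kP_{-k}=\sum_{b>0}\frac1b\,\big(P_{-b}\star\rho_b-\rho_{-b}\star P_b\big)\,.
\]
We show that it differs from $X$ by a local charge, and then that it generates the action of $R_s$.

\begin{lemma}\label{DRlocal}
For $v\in V[\psi]$ we have $H(v)\in\cL^{[0]}$. The difference $Y_\Omega=X_\Omega-X$ lies in $\cL^{[-1]}$ and has only terms of degree at least $4$.
\end{lemma}

\begin{proof}
By (i), $H=H(v)$ equals $\oint\cN f$ for some density $f$, and the series $\langle\psi e,v\rangle_{a,0}$ are the Fourier modes of a density. By (ii) and the unit axiom, the $P_k$ are the modes of a density
\[
P=\cN(Q+\p^2K)\,,
\]
in which $K$ has degree at least $3$. From \eqref{wick} and \eqref{vir},
\[
\frac1\h[H,P_{-a}]=a\oint e^{iax}\big(\cN(\Delta-1)f+\p f_2\big)
\]
for some density $f_2$. Comparison with \eqref{psi} shows that two densities have the same non-zero modes. So their zero modes differ by a constant. By \eqref{string} this says that $\oint\cN(\Delta-D)f$ is constant.

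Hence each component of $f$ of non-zero dimension is a total derivative plus a constant, and $H(v)$ lies in $\cL^{[0]}$ up to a constant. Applying this to $\psi v$ and differentiating with respect to $p^1_0$ removes the constant, by \eqref{string}.

Next, \eqref{string} gives $(D-1)P=\delta H(\psi e)/\delta u^1\in\cN\cB^{[0]}$. Since $P$ has degree at least $2$, we may take $K\in\cB^{[-2]}$.

The regular part of the contraction of $\theta$ with $u^1$ is an odd function. So $\cN\big(\theta(Q+\p^2K)\big)-\theta P$ is a combination of the $\p P/\p u^1_r$ with $r$ odd. These integrate to zero, because
\[
\sum_r(ia)^r\oint\frac{\p P}{\p u^1_r}=\frac{\p P_a}{\p p^1_a}=\langle e,e\rangle_{-a,a}
\]
is even in $a$. Thus $X_\Omega+i\theta_0L_0=i\oint\cN\big(\theta(Q+\p^2K)\big)$. Subtracting $\Xi$ gives
\[
Y_\Omega=i\oint\cN(\theta\,\p^2K)=-i\oint\cN(\rho\,\p K)\in\cL^{[-1]}\,.\qedhere
\]
\end{proof}

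\begin{prop}\label{infinitesimal}
Let $H_s$ be the Hamiltonians of $R_s\Omega$, and let $Y_s=Y_{R_s\Omega}$. Then for $v\in V[\psi]$,
\begin{equation}\label{ode}
\frac d{ds}H_s(v)=H_s(\psi\,\rr v)-(\cD+\rho_0)H_s(v)-\frac1\h[Y_s,H_s(v)]\,.
\end{equation}
\end{prop}

\begin{proof}
All correlators below are those of $R_s\Omega$. Write $H=H_s(v)$ and $H_{(k)}=\p H/\p p^1_{-k}=\langle e,v\rangle_{-k,0}$. Insert \eqref{hae} into the definition of $H$. The $\psi$-term at the distinguished point gives $H_s(\psi\,\rr v)$. The $\psi$-terms at the other points give
\[
\Sigma_1=\sum_{a\in\ZZ}\rho_a\,\langle\psi e,v\rangle_{a,0}\,.
\]
Multiplication by $\rho_a$ is $\star$-multiplication on the right for $a>0$ and on the left for $a<0$. So by \eqref{string} and \eqref{psi},
\begin{equation}\label{S1}
\Sigma_1=\rho_0(D-1)H+\sum_{b>0}\frac1{\h b}\Big([H,P_{-b}]\star\rho_b-\rho_{-b}\star[H,P_b]\Big)\,.
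\end{equation}

Let $-\Sigma_2$ be the contribution of the boundary terms of \eqref{hae}. Let $\sum'$ denote a sum over $b\geq0$ in which $b=0$ has coefficient $\frac12$. By (iv), the separating terms contribute
\[
{\sum}'\big(P_{-b}H_{(b)}+H_{(-b)}P_b\big)
\]
to $\Sigma_2$, the two summands corresponding to the two possible positions of the distinguished point.

In the non-separating term the integrand is symmetric in the glued points $\mu,\nu$. So $\frac12\gl^*\DR_{g+1}(a)$ may be replaced by $\sum'B_g(a,b,-b;\mu|\nu)$. The increase of the genus by one supplies a factor $\h$. This term therefore contributes
\[
{\sum}'\big(P_{-b}\star H_{(b)}-P_{-b}H_{(b)}+H_{(-b)}\star P_b-H_{(-b)}P_b\big)\,.
\]
The commutative products cancel. Since $P_0=L_0$ is central and $[H,\rho_k]=-\h kH_{(k)}$, what remains is
\begin{equation}\label{S2}
\Sigma_2=L_0\star H_{(0)}-\sum_{b>0}\frac1{\h b}\Big(P_{-b}\star[H,\rho_b]-[H,\rho_{-b}]\star P_b\Big)\,.
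\end{equation}

In \eqref{S1} and \eqref{S2} the right-hand factor of the $b$th term has weight $b$, so only finitely many $b$ contribute to any monomial. By the Leibniz rule the two sums combine into one commutator:
\[
\Sigma_1-\Sigma_2=\frac1\h[H,X_{R_s\Omega}]+\rho_0(D-1)H-L_0\star\frac{\p H}{\p p^1_0}\,.
\]
Substituting $X_{R_s\Omega}=X+Y_s$ gives \eqref{ode}.
\end{proof}

Now fix $A\in SL(2,\CC)$ and a point $t$ with $j\neq0$. By \eqref{conformal}, the substitution
\[
\cJ:\quad p_k\mapsto Jp_k\,,\qquad\ve\mapsto\ve/j\,,\qquad\h\mapsto\h/j^2
\]
preserves $\star$. Define $\Phi_A=\Phi_\sigma\circ\cJ$ and $\ell=1+\sigma\rho_0$. By \eqref{conformal} and \eqref{classrec}, the classical limit of $\Phi_A$ is the map $t+u\mapsto A(t+u)$, combined with the reciprocal transformation of density $j+\mathsf c\rho$. For the inversion this is \eqref{classical}.

\begin{theorem}\label{main}
Let $\Omega$ be any CohFT over $M$ with $\eta(e,e)=0$. Let $H$ and $\hat H$ be the quantum Hamiltonians of $\Omega^t$ and $(A\Omega)^{At}$. There is a quantum Miura transformation $\sM$ such that, for all $v\in V[\psi,\psi^{-1}]$,
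\begin{equation}\label{maineq}
j^2\ell\;\Phi_A\hat H(Jv)=\sM\,H(v+\sigma\psi\,\rr v)\,.
\end{equation}
The automorphism $\Theta=\sM^{-1}\Phi_A$ carries the quantum flows of $A\Omega$ to those of $\Omega$: for $f\in\cA_0$,
\begin{equation}\label{flows}
\Theta\Big(\frac1\hbar\big[f,\hat H(Jv)\big]\Big)=\frac\ell\hbar\big[\Theta f,H(v+\sigma\psi\,\rr v)\big]\,.
\end{equation}
If $\Omega$ is modular for $\Gamma$ and $A\in\Gamma$, then $\hat H=H^{At}$, so the quantum hierarchy is invariant under $\Gamma$ up to these transformations. This holds for every theory as in Proposition \ref{lift}.
\end{theorem}

\begin{proof}
Let $H_s$ be the Hamiltonians of $R_s\Omega^t$. For $v\in V[\psi]$ put
\[
K_s(v)=(1+s\rho_0)\,\Phi_sH_s(v-s\psi\,\rr v)\,.
\]
By \eqref{twist}, \eqref{ode}, \eqref{zeromodes} and $\rr^2=0$,
\[
\frac d{ds}K_s(v)=\frac1\h[Z_s,K_s(v)]\,,\qquad Z_s=-(1+s\rho_0)^2\,\Phi_sY_s\,.
\]
By Lemma \ref{DRlocal} and Proposition \ref{local}, $Z_s$ lies in $\cL^{[-1]}$ and has degree at least $4$. In each degree it is polynomial in $s$, and it does not depend on $v$. Its ordered exponential from $0$ to $\sigma$ is therefore a quantum Miura transformation $\sM$, and $K_\sigma(v)=\sM H(v)$. Equivalently,
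\begin{equation}\label{unipotent}
\ell\,\Phi_\sigma H_\sigma(v)=\sM H(v+\sigma\psi\,\rr v)\,.
\end{equation}
For negative powers of $\psi$ this identity follows directly from \eqref{zeromodes} and $H(e)=L_0$, since $\sM$ fixes $p_0$ and $L_0$.

Finally, \eqref{AOmega} and \eqref{conformal} give $\cJ\hat H(Jv)=j^{-2}H_\sigma(v)$, which proves \eqref{maineq}. Equation \eqref{flows} follows because $\Theta\h=\h/(j\ell)^2$.
\end{proof}

The map $v\mapsto v+\sigma\psi\,\rr v$ is invertible, so every Hamiltonian occurs on both sides of \eqref{maineq}.

Setting $\h=0$ gives a classical statement, valid to all orders in $\ve$: the double ramification hierarchies of $\Omega$ and $A\Omega$ are related by a Miura transformation and the reciprocal transformation \eqref{classrec}. When the flows are applied to the field $\hat u$ itself, the dependence of $\hat p^1_0$ on $L_0$ adds a translation of $\hat x$ at constant speed. This is the usual constant of integration in a reciprocal transformation. Setting also $\ve=0$ makes $\sM$ trivial, and we recover the theorem of \cite{MS}, with densities normalized at the base point.

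We turn to the spectrum. For $v\in V$ define the matrix series
\[
\cG_n(v;\zeta,\ve,\h)=\sum_{l\in\ZZ}\zeta^l\,H(\psi^lv)\big|_n\,,
\]
and define $\hat\cG_n$ in the same way from $\hat H$.

\begin{theorem}\label{spectrum}
For each level $n$ there is an invertible matrix $U$ over $\CC[[\ve,\h]]$, independent of $v$ and $\zeta$, such that
\[
\hat\cG_n\Big(Jv;\zeta,\frac\ve j,\frac\h{j^2}\Big)=j^{-2}\,e^{-\sigma\zeta\h(n-N/24)}\;U\,\cG_n\big(v+\sigma\zeta^{-1}\rr v;\zeta,\ve,\h\big)\,U^{-1}\,.
\]
\end{theorem}

\begin{proof}
Set $p^2_0=\cdots=p^N_0=0$, a condition preserved by $\cD$. Then $\cD$ is the sum of the commuting derivations $\h^{-1}\ad X$ and $L_0\,\p/\p p^1_0$. By \eqref{string}, the exponential of $\sigma$ times the second multiplies $\sum\zeta^lH_\sigma(\psi^lv)$ by $e^{\sigma\zeta L_0}$. Now set $p^1_0=0$ in \eqref{unipotent} and restrict to $\cF_n$, where $L_0=\h(n-N/24)$.

It remains to see that the other operations are conjugations. Let $Z\in\cA_0$ have degree at least $3$. Every non-constant monomial of $Z|_{p_0=0}$ contains a positive mode. So $Z|_n$ is a scalar plus $\h Z'$, for a matrix $Z'$ over $\CC[[\ve,\h]]$. This matrix raises the degree on $\cF_n$, and a vector in $\cF_n$ contains at most $n$ modes. Hence $\exp Z'$ converges, and $\exp(\h^{-1}\ad Z)$ acts as conjugation by it. This applies to $\sigma X$ and to the generator of $\sM$. Lastly, $(\cJ f)|_n$ is conjugate to $f|_n(\ve/j,\h/j^2)$ by the linear substitution $p_{-k}\mapsto Jp_{-k}$.
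\end{proof}

\begin{cor}\label{jacobi}
Let $\Omega$ be modular for $\Gamma$, and write $\cG^t_n(\zeta,\ve,\h)$ for the series of $\Omega^t$ with $v=e$. Then for $A\in\Gamma$,
\[
\cG^{At}_n\Big(\zeta,\frac\ve{j},\frac\h{j^2}\Big)\ \sim\ j^{-2}\exp\Big(-\frac{\mathsf c\,\zeta\h}{j}\Big(n-\frac N{24}\Big)\Big)\,\cG^t_n(\zeta,\ve,\h)\,,
\]
where $\sim$ denotes a conjugation independent of $\zeta$. Suppose further that $\Gamma\subset SL(2,\ZZ)$ and ${\rm Im}\,\tau>0$, and put
\[
\cG^\flat_n(\zeta)=\exp\Big(\frac{\pi i}6E_2(\tau)\,\zeta\h\Big(n-\frac N{24}\Big)\Big)\,\cG^t_n(\zeta,\ve,\h)\,.
\]
Then each coefficient $f$ of $\ve^{2l}\h^g\zeta_1^{k_1}\cdots\zeta_m^{k_m}$ in $\tr\,\cG^\flat_n(\zeta_1)\cdots\cG^\flat_n(\zeta_m)$ is holomorphic on $M$ and satisfies
\[
f(At)=j^{2(g+l-m)}f(t)\,.
\]
\end{cor}

\begin{proof}
Take $v=e$ in Theorem \ref{spectrum}, and use $Je=e$ and $\rr e=0$. The function $\chi=\pi iE_2/6$ satisfies $\chi(A\tau)=j^2(\chi(\tau)+\sigma)$, so the exponential factors cancel.
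\end{proof}

The first formula is the transformation law of a Jacobi-like form \cite{CMZ} in the variable $\zeta\h$, with $n-N/24$ as its index. The following example checks it by a direct computation.

\begin{example}
Take the Frobenius manifold of Chazy's equation \cite{D,MS},
\[
F=\frac12(t^1)^2\tau+\frac12t^1z^2-\frac{z^4}{16}\gamma(\tau)\,,\qquad\gamma=\frac{\pi i}3E_2\,.
\]
It is semi-simple for $z\neq0$, and by Proposition \ref{lift} its CohFT is modular for $SL(2,\ZZ)$. The genus one potential $G$, for which $\p_vG=\int_{\oM_{1,1}}\Omega_{1,1}(v)$, is known \cite{DZ}:
\[
dG=-\frac{dz}{8z}-\frac\gamma4\,d\tau\,.
\]

Put $\ve=0$ and identify $\cF_1$ with $V$. We compute the gap between levels $1$ and $0$ for $H(\psi e)$, which comes from the terms in $p_1p_{-1}$. There is no such term in genus zero. In genus one, $\DR_1(1,-1)$ is the divisor on which both points lie on a rational component. By the dilaton equation the term is $2\h\,dG(p_1\circ p_{-1})$. Hence
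\[
H(\psi e)|_1-H(\psi e)|_0=2\h^2\,\nabla G\circ{}+O(\h^3)\,,\qquad\nabla G=-\frac\gamma4e_1-\frac1{8z}e_2\,.
\]
From $F$ one reads off that multiplication by $e_2/z$ has characteristic polynomial
\[
y^3+\frac32\gamma y^2+\frac32\gamma'y+\frac14\gamma''\,.
\]
The leading eigenvalues of the gap are thus $-\h^2(\gamma/2+y/4)$, with $y$ a root. They are not modular.

The coefficient of $\zeta$ in $\cG^\flat_n$ is $H(\psi e)+\frac\gamma2L_0^2$. With $N=3$ the second term adds
\[
\frac\gamma2\,\h^2\left(\Big(\frac78\Big)^2-\Big(\frac18\Big)^2\right)=\frac38\gamma\h^2
\]
to the gap. The eigenvalues become $-\h^2\xi/4$, where $\xi=y+\gamma/2$ satisfies
\[
\xi^3+\frac32\Big(\gamma'-\frac12\gamma^2\Big)\xi+\frac14\big(\gamma''-3\gamma\gamma'+\gamma^3\big)=0\,.
\]
By Ramanujan's identities this is
\[
\xi^3+\frac{\pi^2}{12}E_4\,\xi-\frac{i\pi^3}{108}E_6=0\,.
\]
The series $E_2$ has disappeared, in agreement with Corollary \ref{jacobi}.
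\end{example}

\section{Comments}

All the statements above concern formal power series in $\ve$ and $\hbar$, and we make no claim about convergence. The reciprocal factor in Theorem \ref{main} is explicit, but the Miura factor is given only as an ordered exponential. It comes from the classes $\pi_*\DR_g$, through the density $K$ of Lemma \ref{DRlocal}, and a closed formula for it would be useful. It has no effect on the spectrum.

The modularity in Corollary \ref{jacobi} holds at each level separately, with $\tau$ a coordinate on the Frobenius manifold. It is different from the quasimodularity found by van Ittersum and Ruzza \cite{IR} for quantum KdV, where the modular variable is conjugate to the level and a trace is taken over the whole Fock space. For a modular Frobenius manifold the two variables are both present, and one may ask how they interact.

Morrison and Strachan also describe the action of $I$ on the almost dual flows, which we have not treated. When $d=1$ the dual inversion has the same form as $I$, with the intersection form in place of $\eta$ \cite{MS}. The transformation of Section \ref{recip} uses only a flat metric and a null vector, so it is available there too. What is missing is an analogue of Proposition \ref{infinitesimal} for a quantization of the dual flows.

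\end{document}
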